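# Centrally generated primitive ideals of $U(\mathfrak n)$ by Gaussian elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ignatyev and Penkov classified the centrally generated primitive ideals of $U(\mathfrak n)$, where $\mathfrak n$ is the locally nilpotent radical of the splitting Borel subalgebra of $\mathfrak{sl}_\infty$ or $\mathfrak{sp}_\infty$ for which $U(\mathfrak n)$ has the largest centre. We give a short elementary proof. It covers both types, in finite and infinite rank at once, and finds the centre along the way. A final section reproves their description of the centre for every splitting Borel subalgebra.

## 1. The theorem

We work over $\mathbb C$. Consider matrices indexed by the ordered set
$$1\prec2\prec3\prec\cdots\prec-3\prec-2\prec-1,$$
with $r$ positive and $m$ negative indices. The main case is $r=m=\infty$, in which the condition "$k<r$" below means "all $k$". We also allow $r=m<\infty$ (for $\mathfrak{sl}_{2m}$ and $\mathfrak{sp}_{2m}$) and $r=m+1<\infty$ (for $\mathfrak{sl}_{2m+1}$).

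Let $E_{ij}$ denote the matrix units. The Lie algebra $\mathfrak n$ of strictly upper triangular matrices in $\mathfrak{sl}$ or $\mathfrak{sp}$ is spanned by the following elements.

* **Type A:** all $x_{ij}=E_{i,-j}$, together with $a_{ij}=E_{ij}$ and $b_{ij}=-E_{-j,-i}$ for $i<j$.
* **Type C:** all $x_{ij}=x_{ji}=E_{i,-j}+E_{j,-i}$, together with $a_{ij}=E_{ij}-E_{-j,-i}$ for $i<j$.

Here $i,j>0$. The $x_{ij}$ span an abelian ideal $\mathfrak a$, and the other elements span a complementary subalgebra $\mathfrak u$. Put $U=U(\mathfrak n)$, let $X=(x_{ij})$, an $r\times m$ matrix, and set
$$\Delta_k=\det(x_{ij})_{i,j\le k}\in U\qquad(k\le m).$$

A *Kostant form* is an $f\in\mathfrak n^*$ with $f(\mathfrak u)=0$ and $f(x_{ij})=\delta_{ij}t_i$, where $t_k\ne0$ for $k<r$. Its *Dixmier ideal* $J(f)$ is the annihilator of $U\otimes_{U(\mathfrak a)}\mathbb C_f$. An ideal is *centrally generated* if it is generated by its intersection with the centre.

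**Theorem 1** ([IP, Theorems 3.1 and 3.7, Corollary 3.8]). *The centre of $U$ is the polynomial ring in the $\Delta_k$. Let $J\subset U$ be a primitive ideal, and let $c_k$ be the scalars with $\Delta_k-c_k\in J$. The following are equivalent:*

1. *$J$ is centrally generated;*
2. *$c_k\neq0$ for all $k<r$;*
3. *$J=J(f)$ for a Kostant form $f$.*

*In that case $t_k=c_k/c_{k-1}$, where $c_0=1$. Moreover $U/J$ is a Weyl algebra, of countably infinite rank if $r=\infty$, so $J$ is maximal and $U/J$ has centre $\mathbb C$. The map $f\mapsto J(f)$ is a bijection from Kostant forms to centrally generated primitive ideals.*

### Agreement with the conventions of [IP]

In type $A_\infty$ our indices $i,-i$ are their $2i-1,2i$. They list the columns of $\Delta_k$ in reverse order, which accounts for the sign $(-1)^{k+1}$ in their reconstruction formula. In type C we have $x_{kk}=2e_{2\epsilon_k}$, so their $\xi(2\epsilon_k)$ is $t_k/2$; their printed formula omits this factor.

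The Dixmier ideal may be defined with any polarization [D, §6.1], taken in infinite rank to be compatible with the finite truncations [IP, Remark 3.5]. We use $\mathfrak a$, which is such a polarization by the remark after Lemma 3.

### Previous work

The only proof of Theorem 1 that I know is the original one. Later papers quote it and treat types B and D [I], the exceptional types [IS], and generic primitive Poisson ideals for arbitrary splitting Borel subalgebras [IPe].

The proof in [IP] has four parts.

* The centre is obtained from the finite-dimensional theory of Dixmier, Joseph, Kostant and Panov.
* Weyl generators are obtained from a table of commutators of minors.
* In finite rank, (1)⇒(2) uses the orbit method and theorems of Panov and Ignatyev that separate certain coadjoint orbits.
* In infinite rank, (1)⇒(2) uses auxiliary induced modules adapted to the pattern of zeros of $(c_k)$, followed by an induction on minors.

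### What is new

The statements are due to Ignatyev and Penkov. The contribution here is the proof.

* One explicit basis of $U$ (Lemma 2) settles (1)⇒(2) for every pattern of zeros, with no orbits and no auxiliary modules.
* Differentiating the Gauss decomposition of $X$ (Lemma 3) replaces the commutator table.
* These two lemmas also determine the centre, so no theorem about the centre is imported.

Beyond linear algebra we use only the Poincaré–Birkhoff–Witt theorem (PBW), Schur's lemma, and the fact that a Weyl algebra of finite or countable rank is simple with centre $\mathbb C$.

Several ingredients have precedents. The ideas of presenting a central quotient as a quotient of a Weyl algebra, and of applying Schur's lemma to a minor, are in [IP]. The ideal $\mathfrak a$ is a commutative polarization of the kind studied in [EO]. In finite rank, freeness of $U$ over its centre is proved by Panyushev [P]; we need a basis containing prescribed minors, and we construct it directly. Antidiagonal leading terms (see [KM]) and the use of coprime leading terms (Buchberger) are standard in Gröbner theory.

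## 2. Proof of Theorem 1

Taking commutators entry by entry, we have
$$
\begin{aligned}
&[a_{ij},X]=E_{ji}X,\qquad [b_{ij},X]=XE_{ij}&&\text{in type A},\\
&[a_{ij},X]=E_{ji}X+XE_{ij}&&\text{in type C}.
\end{aligned}\tag{2.1}
$$
For $k<r$, let $D_k$ be the minor of $X$ with rows $1,\dots,k-1,k+1$ and columns $1,\dots,k$.

**Lemma 1.** *Each $\Delta_k$ is central in $U$, and $[\mathfrak n,D_k]\subseteq\mathbb C\Delta_k$.*

*Proof.* Minors of $X$ commute with $\mathfrak a$. The term $E_{ji}X$ in (2.1) acts on a minor by replacing row $j$ with the earlier row $i$. The result is zero unless the minor uses row $j$ and omits row $i$. The term $XE_{ij}$ acts on columns in the same way. So every contribution vanishes for $\Delta_k$. For $D_k$, the only nonzero contribution replaces row $k+1$ with row $k$, and it equals $\Delta_k$. ∎

Let $Z$ be the subalgebra of $U$ generated by the $\Delta_k$.

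**Lemma 2.** *The $\Delta_k$ are algebraically independent, and $U$ is a free $Z$-module with a basis $\Omega$ that contains $1$ and all the $D_k$.*

*Proof.* Grade the polynomial ring $U(\mathfrak a)$ by $\deg x_{ij}=(i-j)^2$. In a minor with rows $i_1<\dots<i_k$ and columns $j_1<\dots<j_k$, the term of a permutation $\sigma$ has degree
$$\text{const}-2\sum_s i_sj_{\sigma(s)}.$$
By the rearrangement inequality, the antidiagonal term alone has the largest degree. Thus the top components of $\Delta_k$ and $D_k$ are, up to sign,
$$\mu_k=x_{1,k}\cdots x_{k-1,2}\,x_{k,1},\qquad \nu_k=x_{1,k}\cdots x_{k-1,2}\,x_{k+1,1}.$$

All $k$ factors of $\mu_k$ have index sum $k+1$, so the $\mu_k$ are pairwise coprime. Call a monomial *reduced* if no $\mu_k$ divides it. Then every monomial is uniquely of the form $w\prod_k\mu_k^{e_k}$ with $w$ reduced. The monomial $\nu_k$ is reduced, because it consists of only $k-1$ factors of index sum $k+1$ and one factor of index sum $k+2$.

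For reduced $w$, put $\hat w=D_k$ if $w=\nu_k$, and $\hat w=w$ otherwise. The top components of the products $\hat w\prod_k\Delta_k^{e_k}$ run, up to sign, through all monomials exactly once. Hence these products are linearly independent, and they span $U(\mathfrak a)$ by induction on degree. So the $\Delta_k$ are algebraically independent and the $\hat w$ form a $Z$-basis of $U(\mathfrak a)$. Multiplying this basis by a PBW basis of $U(\mathfrak u)$ gives $\Omega$. ∎

For a sequence of scalars $c=(c_k)$, let $J_c$ be the ideal generated by all $\Delta_k-c_k$, and put $U_c=U/J_c$. By Lemma 2, $\Omega$ maps to a $\mathbb C$-basis of $U_c$. In particular,
$$\text{for every }c,\quad U_c\neq0\ \text{ and no }D_k\text{ is a scalar in }U_c.\tag{2.2}$$

**Lemma 3.** *If $c_k\ne0$ for all $k<r$, then $U_c$ is a Weyl algebra, of countably infinite rank if $r=\infty$.*

*Proof.* We compute in $U_c$. Let $R$ be the commutative subalgebra generated by the $x_{ij}$, and put $t_k=c_k/c_{k-1}$.

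*Step 1: factor $X$.* The leading principal minors of $X$ are now the scalars $c_k$. Gaussian elimination gives
$$X=LTM^\top,$$
where $T$ is the $r\times m$ diagonal matrix with entries $t_k$, and $L,M$ are lower unitriangular over $R$. In type C we have $M=L$. The $k$-th elimination step ($k<r$) divides only by the nonzero scalar $t_k$ and produces the $k$-th columns of $L$ and $M$. This works equally for infinite $X$, since by triangularity every entry of the matrix products here and below is a finite sum.

*Step 2: differentiate.* Let $y\in\mathfrak u$. By (2.1), $[y,R]\subseteq R$ and $[y,X]=PX+XQ^\top$ for strictly lower triangular scalar matrices $P,Q$. Substituting $X=LTM^\top$ and using $[y,T]=0$ gives
$$L^{-1}\big([y,L]-PL\big)\,T+T\,\Big(M^{-1}\big([y,M]-QM\big)\Big)^{\!\top}=0.$$
The first summand is strictly lower triangular and the second is strictly upper triangular, so both vanish. Since $t_k\ne0$ for $k<r$, we get
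$$[y,L]=PL,\qquad[y,M]=QM.\tag{2.3}$$

*Step 3: read off Weyl generators.* For $s<j$ put
$$q_{js}=L_{js},\qquad p_{js}=\sum_{i\le s}(L^{-1})_{si}\,a_{ij},\qquad\text{so that}\quad a_{ij}=\sum_{s\le i}L_{is}\,p_{js}.$$
By (2.3), $[a_{ij},L_{hk}]=\delta_{jh}L_{ik}$. Hence $[p_{js},q_{hk}]=\delta_{jh}\delta_{sk}$. In type A, define a second family in the same way from $M$ and the $b_{ij}$. In that type, (2.3) also shows that the $a_{ij}$ commute with the entries of $M$, and the $b_{ij}$ with those of $L$.

Altogether we have elements $p_\alpha,q_\alpha$ with
$$[p_\alpha,q_\beta]=\delta_{\alpha\beta},\qquad[q_\alpha,q_\beta]=0,\qquad\sum_\alpha Rp_\alpha=R\mathfrak u.$$
The $q_\alpha$ generate $R$ by Step 1, so the $p_\alpha$ and $q_\alpha$ generate $U_c$.

Since $R$ is commutative and $[\mathfrak u,R]\subseteq R$, the space $R\mathfrak u$ is closed under commutators. Write $[p_\alpha,p_\beta]=\sum_\gamma\rho_\gamma p_\gamma$ with $\rho_\gamma\in R$. The Jacobi identity gives $\rho_\gamma=[[p_\alpha,p_\beta],q_\gamma]=0$.

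Thus $U_c$ is a quotient of the Weyl algebra on the $p_\alpha,q_\alpha$. That algebra is simple and $U_c\neq0$, so the two are isomorphic. ∎

*Remark.* For a Kostant form $f$ and $y\in\mathfrak u$, we have $f([y,X])=PT+TQ^\top$. As in Step 2, this vanishes only if $P=Q=0$, that is, $y=0$. So $\mathfrak a$ is a polarization at $f$, in infinite rank and in every finite truncation.

**Proof of Theorem 1.**

*The centre.* Let $z=\sum_{\omega\in\Omega}z_\omega\,\omega$ be central, where each $z_\omega$ is a polynomial in the $\Delta_k$. If all $c_k$ are nonzero, then $z$ is a scalar in the Weyl algebra $U_c$, so $z_\omega(c)=0$ for $\omega\ne1$. As this holds for all such $c$, we get $z_\omega=0$ for $\omega\neq1$. Hence the centre is $Z$.

*Kostant forms.* The rule $c_k=t_1\cdots t_k$ is a bijection from Kostant forms $f$ to sequences $c$ satisfying (2). The central element $\Delta_k$ acts by $c_k$ on the generator $1\otimes1$ of $U\otimes_{U(\mathfrak a)}\mathbb C_f$, and hence on the whole module. This module is nonzero by PBW, so $J_c\subseteq J(f)\ne U$. By Lemma 3, $J_c$ is maximal. Therefore $J(f)=J_c$. This ideal is centrally generated, and it is primitive because it is maximal.

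*The equivalences.* Let $J$ be primitive. Since $U$ has countable dimension, the centre of $U/J$ is $\mathbb C$ by Dixmier's form of Schur's lemma. So the $c_k$ exist, $J_c\subseteq J$, and $J\cap Z$ is the maximal ideal of $Z$ generated by the $\Delta_k-c_k$. Thus (1) says exactly that $J=J_c$.

If (2) holds, then $J_c=J(f)$ is maximal, so $J=J(f)$ and (3) holds. We showed above that (3) implies (1).

Finally, suppose that $J=J_c$ and that $c_k=0$ for some $k<r$. Then $D_k$ is central in $U/J$ by Lemma 1, so it is a scalar there. This contradicts (2.2). Hence (1) implies (2).

The remaining assertions follow from $J(f)=J_c$ and Lemma 3. ∎

## 3. The centre for an arbitrary splitting Borel subalgebra

This section is not needed for Theorem 1. It reproves the remaining main result of [IP]. The locally nilpotent radicals considered there are as follows. Let $V$ have a basis $(v_i)$ indexed by a countably infinite linearly ordered set $I$.

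* **Type A.** The order is arbitrary, and $\mathfrak n$ is spanned by the $E_{ij}=v_i\otimes v_j^*$ with $i\prec j$.
* **Types B, C, D.** Here $I=I_+\sqcup\{0\}\sqcup(-I_+)$ in this order, with $0$ present only in type B. Negation reverses the order, and the invariant form pairs $v_i$ with $v_{-i}$. The algebra $\mathfrak n$ consists of the strictly upper triangular matrices in $\mathfrak{sp}_\infty\cong S^2V$ or $\mathfrak{so}_\infty\cong\Lambda^2V$.

Name the first, second, … elements of $I$ as $1,2,\dots$, and the last, second last, … as $-1,-2,\dots$, for as long as they exist. For these indices let $x_{ij}$ be $v_i\otimes v_{-j}^*$ in type A, $v_iv_j$ in type C, and $v_i\wedge v_j$ in types B and D. These elements of $\mathfrak n$ commute. The matrix $X=(x_{ij})$ may be finite or empty.

In types A and C, let $F_k$ be the leading $k\times k$ minor of $X$. In types B and D, let it be the leading $2k\times2k$ Pfaffian. The $k$ for which $F_k$ exists index the Kostant cascade of [IP].

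**Theorem 2** ([IP, Theorem 2.6]). *The centre of $U(\mathfrak n)$ is the polynomial ring in the $F_k$.*

*Proof.* Symmetrization $S(\mathfrak n)\to U(\mathfrak n)$ is an isomorphism of $\mathfrak n$-modules, and it is the identity on polynomials in the $x_{ij}$. So it suffices to find the invariants in $S(\mathfrak n)$.

Each $y\in\mathfrak n$ acts strictly triangularly on $\langle v_1,\dots,v_k\rangle$ and on $\langle v_{-1}^*,\dots,v_{-k}^*\rangle$. It therefore acts on a leading square block $Y$ of $X$ by $Y\mapsto PY+YQ^\top$, with $P,Q$ strictly lower triangular and $P=Q$ outside type A. So the $F_k$ are invariant. Conversely, let $z$ be invariant.

*Step 1: $z$ is a polynomial in the $x_{ij}$.* Each variable of $S(\mathfrak n)$ is a product of two letters of the form $v_i$ or $v_i^*$. Say that a letter *occurs* if it appears in a variable on which $z$ depends. We use a classical property of polarization operators:

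> If $w$ does not occur, and the derivation that replaces $w'$ by $w$ kills $z$, then $w'$ does not occur.

Indeed, following this derivation by the reverse replacement multiplies each monomial of $z$ by its number of letters $w'$.

In type A, call $s\in I$ *spare* if neither $v_s$ nor $v_s^*$ occurs. In the other types, call $s\in I_+$ *spare* if neither $v_s$ nor $v_{-s}$ occurs. All but finitely many elements of $I$, respectively $I_+$, are spare.

Let $s$ be spare and $j\succ s$, with $j\ne-s$ outside type A. Then $\mathfrak n$ contains $E_{sj}$, respectively $E_{sj}\pm E_{-j,-s}$ for a suitable sign. This element acts on $z$ by replacing $v_j$ with $v_s$, so $v_j$ does not occur. Thus if $v_j$ occurs, then $j$ precedes every spare index. It then has finitely many predecessors, so it is one of $1,2,\dots$.

In type A, the same argument with $E_{js}$ for $j\prec s$ shows that $v_j^*$ can occur only if $j$ is one of $-1,-2,\dots$.

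*Step 2: $z$ is a polynomial in the $F_k$.* By Step 1, $z$ depends only on a finite leading block of $X$. It is killed by the derivations (2.1) of this block, where the type C formula also applies in types B and D.

Append rows and columns of new indeterminates to get a square matrix $Y$ of even size with the same symmetry, and extend the list of the $F_k$ accordingly. The derivations that replace a new row or column kill $z$ trivially. Exponentiating gives
$$z(LYM^\top)=z(Y)$$
for lower unitriangular $L,M$, with $M=L$ outside type A. This is a polynomial identity, so it holds over every commutative $\mathbb C$-algebra.

The proof of Lemma 2 shows that the $F_k$ are algebraically independent, and that $\mathbb C[Y]$ is free over $\mathbb C[F_1,F_2,\dots]$ with a basis containing $1$. It applies in the skew case too. There $F_k^2$ is a leading minor, so the top component of $F_k$ is $\pm x_{1,2k}x_{2,2k-1}\cdots x_{k,k+1}$, and these monomials are pairwise coprime.

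Take nonzero scalars $c_k$ and work modulo all $F_k-c_k$. Elimination gives $Y=LTM^\top$, where $T$ has scalar entries. In the skew case one uses $2\times2$ pivots, which equal $\frac{c_k}{c_{k-1}}\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Hence $z$ is congruent to the scalar $z(T)$. Comparing coefficients in the basis, as in the proof of Theorem 1, shows that $z$ is a polynomial in the $F_k$.

If $F_k$ is the last one appearing in this polynomial, then $z$ depends on $x_{kk}$ (on $x_{2k-1,2k}$ in the skew case), because no earlier $F_j$ involves that variable. So $F_k$ belongs to the original block. ∎
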